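\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\op}{\mathbin{\square}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Equality of ribbon Schur $Q$-functions]{Odd generators, Gallai colorings, and the classification of equal ribbon Schur $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every number of cells, when two ribbon Schur $Q$-functions are equal. This problem was raised by Barekat and van Willigenburg [Electron.\ J.\ Combin.\ 16 (2009), R110]. Their conjectured answer uses two operations on ribbons. We show that a third operation is needed and that the three together account for every equality. The proof combines the odd generators of the algebra of Schur $Q$-functions with multigraded chain counts modulo $2$ and Gallai's theorem on colorings without rainbow triangles.
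\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Billera, Thomas and van Willigenburg \cite{BTvW} classified the equalities among ribbon Schur functions: $r_\gamma=r_{\gamma'}$ if and only if $\gamma'$ is obtained by reversing some of the factors in a factorization $\gamma=\gamma_1\circ\cdots\circ\gamma_k$. The ribbon Schur $Q$-function $\rr_\gamma$ is the image of $r_\gamma$ in the odd subalgebra of the symmetric functions, where many more coincidences occur. Barekat and van Willigenburg \cite{BvW} explained some of them with a second operation $\bullet$, and conjectured that factorizations with respect to $\circ$ and $\bullet$ explain all of them \cite[Conjecture~5.11]{BvW}. They proved the sufficiency of their condition. For later work on equality of skew Schur $Q$-functions, see \cite{GS}.

In this paper we solve the classification problem. The answer involves a further operation $\diamond$, defined in \S\ref{SS:sub}. Write $\orb(F)$ for the orbit of a ribbon $F$ under rotation and transposition.

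\begin{theorem}\label{T:main}
Two ribbons $x,x'$ satisfy $\rr_x=\rr_{x'}$ if and only if, for some $j,l\ge0$,
\begin{align*}
x&=T_1\bullet\cdots\bullet T_j\bullet(\gamma\op D)\bullet F_1\bullet\cdots\bullet F_l,\\
x'&=T'_1\bullet\cdots\bullet T'_j\bullet M\bullet F'_1\bullet\cdots\bullet F'_l.
\end{align*}
Here the $T_i$ and $T_i'$ have two cells, $F'_i\in\orb(F_i)$, the operation $\op$ is $\circ$ or $\diamond$, and $M\in\orb(\gamma'\op D)$ for some $\gamma'$ with $r_{\gamma'}=r_\gamma$.
\end{theorem}

Ribbons with one cell are allowed as factors. By \cite{BTvW} the last condition is explicit, so the criterion is purely combinatorial. The operation $\diamond$ cannot be omitted (Example~\ref{Ex:12}).

Our approach draws on several sources. Hsiao and Karaali \cite[\S5.3]{HK}, extending Aguiar, Bergeron and Sottile \cite{ABS}, describe the ideal orthogonal to an odd subalgebra by generators $\Upsilon$ for which the complete series is $(1+\Upsilon)/(1-\Upsilon)$. We use the commutative images of these generators throughout. Our chain counts resemble their multigraded constructions: we give each part of a partition its own degree, so that coefficients become flag numbers in a Boolean lattice and the Euler relations become symmetries modulo $2$. The use of coarsenings with few parts to force periodicity goes back to \cite{BTvW}. The interpretation of $\circ$ and $\bullet$ as substitutions comes from \cite{RSvW,BvW}. The link with Gallai's work \cite{Gallai} appears to be new in this setting.

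Section~\ref{S:back} contains the background and proves sufficiency. Section~\ref{S:chains} attaches to an equality $\rr_x=\rr_{x'}$ a coloring without rainbow triangles, and Section~\ref{S:periods} deduces that $x$ is periodic outside a subgroup. Section~\ref{S:pal} treats palindromes, where we must work modulo $4$. Section~\ref{S:periodic} analyzes periodic ribbons, and Section~\ref{S:proof} assembles the proof.

\section{Background and examples of equal ribbon Schur $Q$-functions}\label{S:back}

\subsection{Words and ribbons}

A \emph{word of size $n$} is a function $U:\{1,\dots,n-1\}\to\FF$. We identify it with the ribbon of $n$ cells in which cells $z$ and $z+1$ lie in different rows exactly when $U(z)=1$. Put
\[
\tau_U(z)=U(z)+U(n-z),\qquad \Delta_hU(z)=U(z)+U(z+h).
\]
The rotation of $U$ is $U^\circ=U+\tau_U$ and its transpose is $U^t=U^\circ+1$. We call $U$ a \emph{palindrome} if $\tau_U=0$. The word $U[a,b]$, of size $b-a$, is $z\mapsto U(a+z)$, and $(U,i,V)$ is the concatenation of $U$ and $V$ with the letter $i$ between them. ``Off $d\ZZ$'' means ``at the positions not divisible by $d$''.

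Write $U\sim V$ if $\rr_U=\rr_V$, and $U\approx V$ if $r_U=r_V$. We recall the following from \cite[\S3]{BvW} and \cite[III.8]{Mac}. The map $h_k\mapsto q_k$ sends $r_U$ to $\rr_U\in\Omega=\ZZ[q_1,q_2,\dots]$, and
\begin{equation}\label{E:basic}
\rr_U=\rr_{U^\circ}=\rr_{U^t},\qquad \rr_U\rr_V=\rr_{(U,0,V)}+\rr_{(U,1,V)}.
\end{equation}
Let $c_\mu(U)$ be the number of subsets of $U^{-1}(1)$ that cut $[0,n]$ into pieces whose lengths form the partition $\mu$. Then
\[
R_U:=\sum_\mu(-1)^{\ell(\mu)-1}c_\mu(U)\,q_\mu=\pm\rr_U .
\]
The $q_\lambda$ with $\lambda$ strict form a $\ZZ$-basis of $\Omega$, and $q_k^2=2\sum_{i=1}^k(-1)^{i-1}q_{k-i}q_{k+i}$. Thus $\Omega/2\Omega=\FF[q_1,q_2,\dots]/(q_1^2,q_2^2,\dots)$. For strict $\lambda$, the coefficient of $q_\lambda$ in $R_U$ is
\begin{equation}\label{E:mod4}
\pm c_\lambda(U)+2\sum_\mu c_\mu(U)\pmod 4,
\end{equation}
where $\mu$ is obtained from $\lambda$ by replacing an even part by its two halves, or two parts of equal parity by two copies of their mean.

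\begin{lemma}\label{L:square}
If $D$ has size $e$, then every $q_jq_{2e-j}$ with $0<j<e$ has odd coefficient in $\rr_D^2/2$. If $E$ also has size $e$ and $(D,0,E)\sim(D,1,E)$, then $E=D^t$.
\end{lemma}
\begin{proof}
The coefficient of $q_e$ in $\rr_D$ is odd. Modulo $2$, only $q_e^2/2$ contributes monomials with two parts to $\rr_D^2/2$, which proves the first claim. For the second, \eqref{E:basic} gives $\rr_D\rr_E=2\rr_U$ with $U=(D,0,E)$. The terms containing $q_e$ show that $\rr_E=\rr_D+2W$ with $W\in\Omega$. So $\rr_U=\rr_D^2/2+\rr_DW$, and $\rr_DW$ has no two-part monomial modulo $2$. The coefficient of $q_jq_{2e-j}$ in $\rr_U$ is $\tau_U(j)$ modulo $2$, so $\tau_U(j)=1$ for $j<e$.
\end{proof}

\subsection{Odd generators}

Define $a(t)=\sum_{k\ge1}a_kt^k$ by $\sum_k h_kt^k=(1+a(t))/(1-a(t))$. For $\epsilon:\{1,\dots,n-1\}\to\{0,\pm1\}$ put
\[
\widehat G(\epsilon)=\sum_{0=z_0<\dots<z_\ell=n}\epsilon(z_1)\cdots\epsilon(z_{\ell-1})\,a_{z_1-z_0}\cdots a_{z_\ell-z_{\ell-1}}.
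\]
For a word $U$ we take $\epsilon=(-1)^U$. Then $r_U=2\widehat G(U)\prod_z\epsilon(z)$, since the two sides agree on single rows and obey the product rule in \eqref{E:basic}.

In $\Omega\otimes\mathbb{Q}$ the even $a_k$ vanish and the odd $a_k$ are free generators. Let $G$ be $\widehat G$ with the even $a_k$ set to zero. Comparing coefficients of $a_1^n$, we get
\[
U\approx V\iff \widehat G(U)=\pm\widehat G(V),\qquad U\sim V\iff G(U)=\pm G(V).
\]
Both polynomials are invariant under reversal, and $G(-\epsilon)=(-1)^{n-1}G(\epsilon)$. The \emph{twist} of $U$ is $\widetilde U(z)=U(z)+z$. Twisting multiplies the terms of $G$ with $\ell$ factors by $(-1)^{\lfloor\ell/2\rfloor}$. Hence $U\sim V$ if and only if $\widetilde U\sim\widetilde V$. Note that $\tau_{\widetilde U}=\tau_U+n$.

\subsection{Three substitutions}\label{SS:sub}

A word $x$ of size $Ne$ consists of $N$ \emph{blocks} of size $e$, numbered from $0$, and of the \emph{joints} $\alpha(i)=x(ie)$. Given $\gamma$ of size $N$ and $D$ of size $e$, we define three such words.
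\begin{center}
\begin{tabular}{cll}
& blocks & joint $i$\\
$\gamma\circ D$ & $D,\ D,\ D,\ \dots$ & $\gamma(i)$\\
$\gamma\bullet D$ & $D,\ D^t,\ D,\ \dots$ & $\gamma(i)$\\
$\gamma\diamond D$ & $D,\ D+1,\ D,\ \dots$ & $\gamma(i)+i$
\end{tabular}
\end{center}

Let $b(i,i')$ be the value of $G$ on the blocks $i,\dots,i'-1$ of $x$, with $\epsilon=0$ at the joints, and put $b_k=b(0,k)$. Grouping terms by the joints at which they are cut gives
\begin{equation}\label{E:blocks}
G(x)=\sum_{0=i_0<\dots<i_s=N}(-1)^{\alpha(i_1)+\dots+\alpha(i_{s-1})}\,b(i_0,i_1)\cdots b(i_{s-1},i_s).
\end{equation}
The same formula holds for $\widehat G$. Write $[b]$ for the substitution $a_k\mapsto b_k$.
\begin{enumerate}
\item[(S1)] $G(\gamma\circ D)=\widehat G(\gamma)[b]$.
\item[(S2)] If $e$ is even, then $G(\gamma\diamond D)=\widehat G(\gamma)[b]$, because $b(i,i+k)=(-1)^ib_k$. If $e$ is odd, then $\gamma\diamond D$ is the twist of $\gamma\circ\widetilde D$.
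\item[(S3)] $G(\gamma\bullet D)$ is $G(\gamma)[b]$ for odd $e$ and $G(\widetilde\gamma)[b]$ for even $e$. Indeed, transposition shows that $b(i,i+k)$ is $0$ for even $k$ and $(-1)^{i(e-1)}b_k$ for odd $k$. Replacing $D$ by a member of $\orb(D)$ multiplies all these $b_k$ by one sign.
\end{enumerate}
Also $\rr_{T\bullet D}=\rr_D^2/2$ when $T$ has two cells, by \eqref{E:basic}. We conclude the following.

\begin{prop}\label{P:suff}
We have $x\sim x'$ in each of these cases:
\begin{enumerate}
\item[(a)] $x=\gamma\op D$ and $x'=\gamma'\op D$, with $\op\in\{\circ,\diamond\}$ and $\gamma\approx\gamma'$;
\item[(b)] $x=\gamma\bullet D$ and $x'=\gamma'\bullet D'$, with $\gamma\sim\gamma'$, $D'\in\orb(D)$, and $\gamma,D$ of size at least $2$;
\item[(c)] $x=T\bullet D$ and $x'=T'\bullet D'$, with $T,T'$ of size $2$ and $D\sim D'$.
\end{enumerate}
\end{prop}

\begin{example}\label{Ex:12}
Let $D=001$ and $E=110$. Then $10\diamond D=(D,0,E,0,D)$ and $01\diamond D=(D,1,E,1,D)$, so in terms of row lengths
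\[
\rr_{32151}=\rr_{3111231}.
\]
To check this directly, add $\rr_{(D,1,E,0,D)}$ to both sides and use \eqref{E:basic}. The two words have four and six ones among eleven letters, so they lie in different orbits. The first word is $00101100001$. Its initial blocks of sizes $2,3,4,6$ are $(0,1,1)$, $(00,01)$, $(001,110)$ and $(00101,00001)$, so it has no nontrivial factorization for $\circ$ or $\bullet$. Hence \cite[Conjecture~5.11]{BvW} fails at $12$ cells, although a check through $13$ cells is reported there.
\end{example}

\subsection{Colorings of cyclic groups}

A \emph{coloring} of $\ZZ_n$ is a function $c$ on $\ZZ_n\setminus\{0\}$ with $c(-z)=c(z)$. It colors the edges of the complete graph on $\ZZ_n$. Triangles correspond to triples of positive integers with sum $n$, and a triple is \emph{rainbow} if it has three distinct colors.

A \emph{module} of a graph is a set of vertices that all have the same neighbors outside the set. A graph is \emph{prime} if it has at least four vertices and no proper module with more than one vertex. We use three classical theorems \cite{Gallai,GH}; see also \cite{GySi} and \cite[Chapter~5]{Gol}.
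\begin{enumerate}
\item[(G1)] An edge-colored complete graph on at least two vertices with no rainbow triangle has a partition into at least two classes, with one color between any two classes and at most two colors between classes in all.
\item[(G2)] If a graph on at least two vertices and its complement are connected, then its maximal proper modules partition the vertices, and the quotient is prime.
\item[(G3)] If a prime graph has an orientation with no induced directed path on three vertices, then it has exactly two transitive orientations.
\end{enumerate}

\begin{lemma}\label{L:dich}
Let $\pi$ be a coloring of $\ZZ_m$ with exactly two values. There is a divisor $m_1>1$ of $m$ such that $\pi$ is $m_1$-periodic off $m_1\ZZ$ and one of the following holds.
\begin{enumerate}
\item[(P)] The two color classes give prime graphs on $\ZZ_{m_1}$.
\item[(M)] $\pi$ is constant off $m_1\ZZ$, and the positions with the other value generate $m_1\ZZ/m\ZZ\neq0$.
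\end{enumerate}
In case \textup{(P)}, let $m\mid u$ and let $c$ be a coloring of $\ZZ_u$ defined off $m_1\ZZ$, with no rainbow triple there. If $\pi$ is a function of $c$, then $c$ takes exactly two values.
\end{lemma}
\begin{proof}
If a color class fails to generate, we have (M). Otherwise (G2) applies. Translations permute the maximal modules, so these are the cosets of a subgroup, and we have (P). On a transversal of $\ZZ_u$ modulo $m_1$, the classes in (G1) are modules of a prime graph, hence singletons. So $c$ has two values there. Deleting one vertex of the transversal leaves edges of both colors, so the two values do not depend on the transversal.
\end{proof}

The next lemma is a variant of the theorem of Fine and Wilf \cite{FW}.

\begin{lemma}\label{L:FW}
Let $e\mid w$, and let $g$ be defined at the positions $0<z<w-e$ in some nonzero classes modulo $e$. Let $\HH\subseteq e\ZZ\cap(0,w)$ satisfy $\HH=w-\HH$. If $g(z+h)=g(z)$ for all $h\in\HH$ wherever both sides are defined, then $g$ has period $\gcd(w,\HH)$.
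\end{lemma}
\begin{proof}
Index the blocks of $g$ by the nonzero elements of $\ZZ_{w/e}$. Using $h$ and $w-h$, we see that blocks $i$ and $i+h/e$ agree whenever both indices are nonzero. A connected Cayley graph stays connected when a vertex is deleted.
\end{proof}

\section{Chain counts modulo $2$}\label{S:chains}

\subsection{Basic constructions}

Let $\phi$ be an $\FF$-valued function on the nonempty proper subsets of a finite set $S$. Let $C(\phi)\in\FF$ count the maximal chains on whose nonempty proper members $\phi=1$. Define $C[A,B]$ in the same way for an interval of subsets.

\begin{lemma}\label{L:C}
\begin{enumerate}
\item[(a)] $C(\phi)$ is unchanged if $\phi$ is replaced by $\phi+1$ or by $A\mapsto\phi(A^c)$.
\item[(b)] Changing $\phi(A)$ changes $C(\phi)$ by $C[\emptyset,A]\,C[A,S]$.
\item[(c)] If $|S|\ge3$ and $\phi(A)+\phi(A^c)$ is constant, then $C(\phi)=0$.
\end{enumerate}
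\end{lemma}
\begin{proof}
A nonmaximal chain has an even number of completions, so expanding $\prod(\phi+1)$ gives the first claim of (a). The second claim and (b) are clear.

In (c), if the constant is $0$, complementation pairs the chains that are counted. If it is $1$, then by (a) and (b) we may change $\phi$ at both $A$ and $A^c$ without changing $C(\phi)$. So we may assume that $\phi(A)=1$ exactly when $A$ contains a fixed element. The count is then $(|S|-1)!$, which is even.
\end{proof}

Let $\lambda$ be a tuple of positive integers whose sum is the size of $U$, and regard its parts as distinct objects. Define $C_\lambda(U)=C(\phi)$, where $\phi(A)$ is the value of $U$ at the sum of $A$. This is $c_\lambda(U)$ modulo $2$ if the parts are distinct, and $0$ otherwise. Hence $U\sim V$ implies $C_\lambda(U)=C_\lambda(V)$ for all $\lambda$.

\begin{definition}
A tuple is \emph{$d$-generic} if no nonempty proper subset of its parts has sum in $d\ZZ$. A \emph{$d$-pair} is a pair $(U,V)$ of words of a size $w\in d\ZZ$ with $C_\lambda(U)=C_\lambda(V)$ for all $d$-generic $\lambda$. Its \emph{color} is the function $c=(\tau,\theta)=(\tau_U,U+V)$, defined off $d\ZZ$.
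\end{definition}

Tuples with two parts show that $\tau_U=\tau_V$ off $d\ZZ$, so $c(w-z)=c(z)$. For three parts we have
\[
C_{(i,j,k)}(U)=U(i)(\tau(j)+\tau(k))+U(j)(\tau(i)+\tau(k))+U(k)(\tau(i)+\tau(j)).
\]
So $C_{(i,j,k)}(U)+C_{(i,j,k)}(V)$ is the determinant that tests whether $c(i),c(j),c(k)$ are distinct points of $\FF^2$. Therefore \emph{a $d$-pair has no rainbow triple off $d\ZZ$}. In particular, for positions off $d\ZZ$,
\begin{equation}\label{E:rainbow}
c(h)\notin\{c(z),c(z+h)\}\ \Longrightarrow\ c(z)=c(z+h).
\end{equation}
From now on we fix words $x\sim x'$ of size $n$. They form an $n$-pair.

\subsection{Extracting a position}

\begin{lemma}\label{L:extract}
Let $(U,V)$ be a $d$-pair of size $w$, and let $d'\mid d$. Suppose that $c$ takes exactly two values off $d'\ZZ$, and let $\pi$ be the indicator of one of them. Let $h\in d'\ZZ\setminus d\ZZ$ have a third color. Put $U'=U[0,w-h]$, and
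\[
V'=\begin{cases}U[h,w]&\text{if $\tau$ is nonconstant off $d'\ZZ$,}\\ V[0,w-h]&\text{otherwise.}\end{cases}
\]
Then $(U',V')$ is a $d'$-pair, and off $d'\ZZ$ its color satisfies $\langle1,\tau',\theta'\rangle=\langle1,\pi,\Delta_hU\rangle$, where the brackets denote $\FF$-span.
\end{lemma}
\begin{proof}
Let $\lambda$ be $d'$-generic with sum $w-h$ and at least two parts. Then $(h,\lambda)$ is $d$-generic. Its only nonempty proper subsets with sum in $d'\ZZ$ are $\{h\}$ and $\lambda$.

In the first case, $\theta$ is an affine function of $\tau$ off $d'\ZZ$. By Lemma~\ref{L:C}(a) we may replace $V$ by a member of its orbit, so that $\theta=0$ there. Then $\theta(h)=\theta(w-h)=1$, and Lemma~\ref{L:C}(b) gives $C_\lambda(U')+C_\lambda(V')=0$.

In the second case, $\tau(h)$ differs from the constant value of $\tau$ off $d'\ZZ$. Changing $\phi$ at the subset $\lambda$ produces a function as in Lemma~\ref{L:C}(c). Thus $C_{(h,\lambda)}(U)=C_\lambda(U')$, and likewise for $V$.

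Finally, \eqref{E:rainbow} gives $\tau'=\Delta_hU+\tau$, while $\theta'=\Delta_hU$ in the first case and $\theta'=\theta$ in the second.
\end{proof}

We call $(U',V')$ the \emph{child} with \emph{shift} $h$, and we speak of ancestors and descendants accordingly. In every descendant of $(x,x')$, the first word is a prefix of $x$.

\subsection{Second differences}

The next lemma applies when only one color occurs outside a subgroup.

\begin{lemma}\label{L:second}
Let the $d$-pair $(U,V)$, of size $u$, be $(x,x')$ or a descendant of it, and let $m\mid d$. Suppose that each of $(U,V)$ and its ancestors has constant color off $m\ZZ$, and that $\Delta_dx$ is constant off $m\ZZ$. Let $h,h'\in m\ZZ\setminus d\ZZ$ be such that $c(h)$, $c(h')$ and the color off $m\ZZ$ are distinct. Then $\Delta_h\Delta_{h'}U(j)=0$ for all $j\notin m\ZZ$ with $0<j<u-h-h'$.
\end{lemma}
\begin{proof}
After complementing second words, we may assume $\theta=0$ off $m\ZZ$ in all these pairs. Put $k=u-h-h'-j$, $\beta=U(j)+U(k)$, and
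\[
C^*=C_{(h,h',j,k)}+\beta\, C_{(h,h',j+k)}.
\]

We first compute $C^*(U)+C^*(V)$. Let $(\tau_0,0)$ be the color off $m\ZZ$, and write $c(h)=(\tau_0+s,y)$ and $c(h')=(\tau_0+s',y')$. Then $sy'+s'y=1$. By Lemma~\ref{L:C}(b), $C^*$ does not depend on the values of $\phi$ at $\{h,h'\}$ and $\{j,k\}$. Reset these two values, in the same way for $U$ and $V$, so that their sum is $\tau_0$. Lemma~\ref{L:C}(b,c) then gives
\[
C^*=s\,(C_{(h',j,k)}+\beta C_{(h',j+k)})+s'(C_{(h,j,k)}+\beta C_{(h,j+k)}),
\]
where the terms on the right are computed from the restrictions of $\phi$. In the first bracket, only $\phi(\{h'\})$ can differ between $U$ and $V$. Its coefficient is $U(h'+j)+U(h'+k)+\beta=\Delta_h\Delta_{h'}U(j)$. The second bracket is symmetric. Hence $C^*(U)+C^*(V)=\Delta_h\Delta_{h'}U(j)$.

It remains to prove $C^*(U)=C^*(V)$. If $h+h'\notin d\ZZ$, both tuples are $d$-generic and we are done. So let $h+h'$, and hence $j+k$, lie in $d\ZZ$. Let $h_1,\dots,h_r$ be the shifts that lead to $(U,V)$. Thus $h_i\in d_i\ZZ\setminus d_{i-1}\ZZ$, where $d_0=n$, $d_r=d$ and $d_i\mid d_{i-1}$. Call $h_i$ \emph{neutral} if the constant $\Delta_{h_i}x$ off $m\ZZ$ is $0$. For $\nu=(h_i,\dots,h_r)$ define
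\[
C^*_\nu=C_{(\nu,h,h',j,k)}+\beta\,C_{(\nu,h,h',j+k)}+\beta\sum_{g\in\nu\text{ neutral}}C_{(\nu\setminus g,\,h,\,h',\,j+k+g)}.
\]

Call a subset \emph{separating} if it or its complement contains $j,k$ and avoids $h,h'$. We claim that $C^*_\nu$ does not depend on the values of $\phi$ at separating subsets. Consider a stretch of a chain that starts at a multiple of $d$, adds one of $j,k$, then a set $M\subseteq\nu$, and then the other one of $j,k$. The total weight of such stretches is $\beta\,|M|!$ if all of $M$ is neutral, and $0$ otherwise. This is exactly cancelled by the terms with a merged part. Lemma~\ref{L:C}(b) now proves the claim.

The only nonempty proper subsets with sum in $d_i\ZZ$ that are not separating are $\{h_i\}$ and its complement. By the claim, we may reset $\phi$ at the separating subsets so that the proof of Lemma~\ref{L:extract} applies to each term of $C^*_\nu$. The term in which $h_i$ is merged then has the same value on both words. Every other term passes to the child with $h_i$ removed. So the equality of $C^*_\nu$ on a pair implies the equality of $C^*_{\nu\setminus h_i}$ on its child. It holds for $(x,x')$, and after $r$ steps we get $C^*(U)=C^*(V)$.
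\end{proof}

\section{From colors to periods}\label{S:periods}

Here is the main result of this section.

\begin{theorem}\label{T:period}
Suppose that $(x,x')$ has at least three colors. Then either case \textup{(c)} of Proposition~\ref{P:suff} holds, or there is a divisor $e$ of $n$, with $1<e\le n/3$, such that off $e\ZZ$:
\begin{enumerate}
\item $x$ is $2e$-periodic;
\item $c$ is $e$-periodic and takes at most two values;
\item if $c$ takes two values, then $\Delta_ex\in\langle1,\tau,\theta\rangle$.
\end{enumerate}
In the second alternative, some position other than $n/2$ has a color that does not occur off $e\ZZ$.
\end{theorem}

We prove it by extracting positions repeatedly.

\subsection{The extraction process}

\begin{prop}\label{P:process}
Let the $d_0$-pair $(U,V)$, of size $w$, be $(x,x')$ or a descendant of it. Let $m\mid d_0$ with $1<m\le w/3$, and assume the following.
\begin{enumerate}
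\item[(i)] $c$ takes exactly two values off $m\ZZ$, and the set $\HH$ of positions of other colors has $\gcd(w,\HH)=m$.
\item[(ii)] Every proper ancestor has constant color off $m\ZZ$.
\item[(iii)] Either $U=x$, or $x$ is $P$-periodic off $m\ZZ$ for some multiple $P\le w$ of $2m$.
\end{enumerate}
Let $\pi$ be the indicator of one of the two values. Then there is a divisor $e>1$ of $m$ such that, off $e\ZZ$, the function $\pi$ is $e$-periodic, $x$ is $2e$-periodic, and either $\pi$ is constant or $\Delta_ex\in\langle1,\pi\rangle$.
\end{prop}
\begin{proof}
We use induction on $m$. By \eqref{E:rainbow}, $\pi$ is $m$-periodic, so it is a coloring of $\ZZ_m$. By (iii), any period dividing $2m$ that we find for $U$, outside a subgroup containing $m\ZZ$, is also a period of $x$ there.

We construct \emph{levels}. Level $i$ consists of $d_i$-pairs of size at least $2d_i$. Put $d_1=m$. Level $1$ consists of the child with shift $m$ if $m\in\HH$, and of the children for all $h\in\HH$ otherwise.

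To continue, we select two colors in each pair of level $i$, as described below. We call the positions of other colors \emph{exceptional}, and let $d_{i+1}$ be the gcd of $d_i$ and all exceptional positions at level $i$. From each pair, of size $u$ say, we extract every exceptional $h\le u/2$. The resulting children have size $u-h>d_i\ge2d_{i+1}$. We will do this only when $\pi$ is nonconstant off $d_{i+1}\ZZ$. Then the following hold.
\begin{enumerate}
\item[(F1)] A pair of level $i$ with shift $h$ has $\langle1,\tau,\theta\rangle=\langle1,\pi,\Delta_hx\rangle$ off $d_i\ZZ$.
\item[(F2)] $\pi$ is $d_i$-periodic off $d_i\ZZ$, and some shift of level at most $i$ is an odd multiple of $d_i$.
\item[(F3)] Let $m'\mid e\mid d_i$. Suppose that, on each pair of level at most $i$, the function $\Delta_hx$ is $e$-periodic off $m'\ZZ$. Then $\Delta_ex$ is $d_i$-periodic off $m'\ZZ$.
\end{enumerate}
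Indeed, (F1) is Lemma~\ref{L:extract}. In (F3), the function $g=\Delta_ex$ satisfies $g(z+h)=g(z)$ on each pair. This gives the period $d_1$, either directly or by Lemma~\ref{L:FW}. At the next levels the relation holds for all $0<z<d_i$, so it refines the period $d_i$ to $d_{i+1}$. The same argument, with \eqref{E:rainbow}, gives the periodicity in (F2). The parity claim holds at level $1$ because $\HH=w-\HH$. If all shifts of level $i+1$ are even multiples of $d_{i+1}$, then $d_i$ is an odd multiple of it, so the claim persists.

If some level $i$ has no exceptional position, we put $e=d_i$. By (F1), every $\Delta_hx$ lies in $\langle1,\pi\rangle$ off $e\ZZ$. By (F2) and (F3), $\Delta_ex$ is $e$-periodic there and equals one of the $\Delta_hx$. The proposition follows. We call this the \emph{regular ending}.

To select the colors, apply Lemma~\ref{L:dich} to $\pi$.

\smallskip\noindent\emph{Case \textup{(P)}.} Each pair has exactly two colors off $m_1\ZZ$, and we select these. All $d_i$ are then multiples of $m_1$, and the process has a regular ending.

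\smallskip\noindent\emph{Case \textup{(M)}.} Call a position a \emph{witness} if $\pi$ differs there from its value off $m_1\ZZ$. Suppose that we have reached level $i$, that $d=d_i$ is a proper multiple of $m_1$, and that each earlier pair has constant color off $m_1\ZZ$.

By (F2), the witnesses off $d\ZZ$ generate $m_1\ZZ/u\ZZ$ in a pair of level $i$ and size $u$. By \eqref{E:rainbow}, the color of that pair is $m_1$-periodic off $m_1\ZZ$. Hence (F3) shows that $\Delta_{m_1}x$ is $d$-periodic off $m_1\ZZ$, and so $x$ is $2d$-periodic there.

If some pair of level $i$ has nonconstant color off $m_1\ZZ$, then it satisfies (i)--(iii) with $m_1<m$ in place of $m$ and with $P=2d$. Induction gives $e\mid m_1$. As $\pi$ is constant off $e\ZZ$, we are done.

Otherwise each pair of level $i$ has a single color $c_0$ off $m_1\ZZ$. By (F2) and (F3), $\Delta_dx$ is constant there. In each pair we select $c_0$ and the color of the first position whose color is not $c_0$. If $d_{i+1}\ne m_1$, then some witnesses lie off $d_{i+1}\ZZ$, and the process continues or ends regularly.

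Suppose that $d_{i+1}=m_1$. Call a pair \emph{good} if $c(m_1)\ne c_0$. We claim that $d$ and the exceptional positions of the good pairs already have gcd $m_1$. If $m_1$ is a witness, all pairs are good. If not, then both values of $\pi$ generate $m_1\ZZ/m\ZZ$. So the restriction of $\pi$ to $m_1\ZZ$ is in case (P) of Lemma~\ref{L:dich}, for some subgroup $m_2\ZZ$. As long as $d\in m_2\ZZ$, which is true at level $1$, each pair has exactly two colors on $m_1\ZZ\setminus m_2\ZZ$. If $c(m_1)=c_0$, these are the selected colors, and all exceptional positions of the pair lie in $m_2\ZZ$. If $c(m_1)\neq c_0$, neither color is $c_0$, so one of the two classes is exceptional, and it generates $m_1\ZZ$ together with $d$. This proves the claim.

Apply Lemma~\ref{L:second} to a good pair, with $h'=m_1$ and an exceptional $h\le u/2$. Since $u-h-m_1\ge d$, the $d$-periodic function $\Delta_{m_1}x$ has period $h$ off $m_1\ZZ$. By the claim it has period $m_1$, and we take $e=m_1$.
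\end{proof}

Note that if $\pi$ is nonconstant off $e\ZZ$, then the process had a regular ending and the induction hypothesis was not used.

\subsection{Proof of Theorem~\ref{T:period}}

By (G1), there are two colors such that the positions of the remaining colors generate a proper nonzero subgroup of $\ZZ_n$. We claim that one of the following holds for some proper divisor $m>1$ of $n$.
\begin{enumerate}
\item[(R1)] Condition (i) of Proposition~\ref{P:process} holds for $(x,x')$.
\item[(R2)] Only one color $c_0$ occurs off $m\ZZ$, we have $c(m)\ne c_0$, and the positions with colors other than $c_0$ and $c(m)$ generate $m\ZZ/n\ZZ$.
\end{enumerate}
If both of the two colors occur outside the subgroup, we have (R1). Otherwise only one color $c_0$ does. Let the positions not colored $c_0$ generate $m'\ZZ/n\ZZ$. If $c(m')\ne c_0$, then the colors $c_0$ and $c(m')$ give (R1) or (R2). If $c(m')=c_0$, apply (G1) to $m'\ZZ/n\ZZ$. One of the two colors it provides is $c_0$, and we get (R1).

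In case (R2), Lemma~\ref{L:second} with $h'=m$ and Lemma~\ref{L:FW} show that $\Delta_mx$ is $m$-periodic off $m\ZZ$. We take $e=m$. In case (R1) with $n\ge3m$, we apply Proposition~\ref{P:process}.

It remains to treat (R1) with $n=2m$. If $\tau$ were nonconstant off $m\ZZ$, then some member of $\orb(x')$ would differ from $x$ only at $m$. Lemma~\ref{L:square} would give $\tau=1$ off $m\ZZ$, a contradiction. So $\tau$ is constant there. Since $\tau(m)=0$ and $c(m)$ is a third color, the constant is $1$. Thus $x=T\bullet D$ and $x'=T'\bullet D'$. Now $\rr_D^2=\rr_{D'}^2$, and $D\sim D'$ because both functions have nonnegative coefficients. \qed

\section{Palindromes modulo $4$}\label{S:pal}

The counts $C_\lambda$ do not distinguish palindromes, so here we use \eqref{E:mod4}.

\begin{prop}\label{P:pal}
Let $U,V$ have size $w$ and let $m\mid w$. Suppose that $\tau_U=\tau_V$, that $\tau_U=0$ off $m\ZZ$, and that $\theta=U+V$ is $m$-periodic and nonconstant off $m\ZZ$. Suppose that $q_\lambda$ has the same coefficient modulo $4$ in $R_U$ and $R_V$, for every $m$-generic strict $\lambda$ with two or three parts. Then there is a divisor $e$ of $m$, with $1<e<m$, such that $\theta$ and $\Delta_eU$ are constant off $e\ZZ$.
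\end{prop}

These coefficients are even, so the last hypothesis holds whenever $U\sim V$.

\begin{proof}
Write $U_i=U(i)$, and let $i,j,k$ lie off $m\ZZ$. We pair each ordering of parts with its reverse. This gives $c_{(i,k)}=2U_i$ and $c_{(i,j,k)}=2\sigma$, where $\sigma=U_iU_j+U_iU_k+U_jU_k$. It also gives $c_{(p,p,k)}\equiv U_p\pmod2$ and
\[
c_{(p,p,j,k)}\equiv\tau_U(p+j)\,(U_p+U_pU_j+U_pU_k+U_jU_k)\pmod 2\qquad(2p=i).
\]
The last expression is the same for $U$ and $V$. Indeed, it vanishes unless $m\mid p+j$. In that case $\theta(p)=\theta(j)=\theta(k)$, and the bracket is invariant under complementing all three letters.

So \eqref{E:mod4} yields the following for distinct parts with sum $w$. Terms with a nonintegral argument are omitted.
\begin{align}
\theta(i)&=\theta(i/2)+\theta(k/2)+\theta(w/2)&&(i+k=w),\label{E:two}\\
\sigma(U)+\sigma(V)&=\theta\bigl(\tfrac{w-i}2\bigr)+\theta\bigl(\tfrac{w-j}2\bigr)+\theta\bigl(\tfrac{w-k}2\bigr)&&(i+j+k=w).\label{E:three}
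\end{align}

\emph{Let $w$ be even.} Complement $V$ if necessary so that $\theta(w/2)=0$. By \eqref{E:two}, the set $\HH$ of positions off $m\ZZ$ with $\theta=1$ consists of even numbers. It is symmetric and $m$-periodic, so $e=\gcd(w,\HH)$ is an even proper divisor of $m$. For $k\in\HH$ and $i,j\notin e\ZZ$, equation \eqref{E:three} reads $U_i+U_j=\theta((w-k)/2)$. This also holds when $i=j$. Since $U_i=U_{j+k}$, the function $\Delta_kU$ is constant off $e\ZZ$. By Lemma~\ref{L:FW}, $\Delta_eU$ is $e$-periodic there. It is constant because some $k\in\HH$ is an odd multiple of $e$.

\emph{Let $w$ be odd.} Now \eqref{E:two} says that $\theta(2p)=\theta(p)$. Put $Z=\widetilde U$, so that $Z(-z)=Z(z)+1$ on $\ZZ_w$ off $m\ZZ$. Equation \eqref{E:three} says that adding $\theta$ to $Z$ does not change whether $Z(i)=Z(j)=Z(k)$. Consequently, off $m\ZZ$,
\begin{equation}\label{E:force}
\theta(z)=\theta(z')\ne\theta(z-z')\ \Longrightarrow\ Z(z)=Z(z').
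\end{equation}
Apply Lemma~\ref{L:dich} to $\theta$. In case (P), orient the edge from $v$ to $v'$ of a transversal when $Z(v'-v)=1$. By \eqref{E:force} and (G3), a color class of $\ZZ_{m_1}$ has exactly two transitive orientations. The group of translations has odd order, so it fixes them. But a translation-invariant orientation contains a directed cycle, a contradiction.

So (M) holds. By \eqref{E:force}, $Z$ is invariant off $m_1\ZZ$ under a set of translations that generates $m_1\ZZ$. Take $e=m_1$.
\end{proof}

\section{Periodic ribbons}\label{S:periodic}

\subsection{Algebraic independence}

Fix $w$ and finitely many $2e$-periodic sequences $\epsilon:\ZZ\to\{0,\pm1\}$. Let $f_p$ be a fixed linear combination of the values of $G$ on their initial segments of size $w+2ep$. We call $(f_p)_{p\ge0}$ a \emph{family} if $w\le2e$ or $f_{-1}=0$.

\begin{lemma}\label{L:indep}
If the initial terms $f_0$ of finitely many families are algebraically independent, then so are all their terms.
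\end{lemma}
\begin{proof}
For a segment of size $v$ and an odd $k$ we have $\partial G/\partial a_k=[t^{v-k}]L(t)L'(t)$. Here $L=1+\sum_{z\ge1}\epsilon(z)G(\epsilon|_{(0,z)})t^z$, and $L'$ is the same series for the sequence read backwards from $v$. Neither series depends on $p$. Hence $\partial f_p/\partial a_{k+2e}=\partial f_{p-1}/\partial a_k$. Suppose that the gradients satisfy a linear relation whose largest index is $p$. Discarding the coordinates $k<2ep$ turns it into a nontrivial relation among the gradients of the initial terms. The Jacobian criterion completes the proof.
\end{proof}

Two nonzero homogeneous polynomials that are algebraically dependent have the same zeros. At the point $a(t)=t$ we have $b_1=\pm1$, while $b(i,i')=0$ for $i'-i\ge2$. This gives the following test.
\begin{equation}\label{E:test}
\text{\parbox{0.82\textwidth}{For $k\ge2$, a nonzero linear combination of polynomials of the form $b(i,i+k)$ is algebraically independent of $b_1$.}}
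\end{equation}

\subsection{Alternating palindromes}

One periodic pattern has to be excluded by a separate argument.

\begin{prop}\label{P:alt}
Let $e$ be given by the proof of Theorem~\ref{T:period}, and suppose that $x'=x$ off $e\ZZ$. Let the blocks of $x$ be alternately $D$ and $E$. Suppose that $\tau_D=\tau_E$ is constant and $D+E$ is nonconstant. Then $\Delta_{e'}x$ is constant off $e'\ZZ$ for some divisor $e'>1$ of $e$.
\end{prop}
\begin{proof}
Suppose not. If $\tau_D=1$, then $e$ is odd and we twist both words. This does not affect $\theta$ or the conclusion. So let $D$ and $E$ be palindromes. Let $\alpha,\alpha'$ be the words of joints, of size $N\ge3$.

\emph{Step 1: congruences for the joints.} Let $B_k$ and $B_k'$ be the values of $R$ on $k$ alternating blocks with all joints $0$, starting with $D$ and with $E$ respectively. For even $k$, reversal gives $B_k'=B_k$. For odd $k$, both words are palindromes, so $B_k\equiv q_{ke}\pmod 2$ and $B'_k=B_k+2\eta_k$ with $\eta_k\in\Omega$.

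The $B_k$ and the $q_i$ with $e\nmid i$ generate $\Omega/2\Omega$ freely, subject to having square zero. Give $B_k$ \emph{weight} $0$ and give $q_i$ weight $i$. For odd $k\ge3$, the element $\eta_k$ has a nonzero component of the maximal weight $ke$, since otherwise Proposition~\ref{P:pal} would produce $e'$. The element $\eta_1$ either has such a component or is a multiple of $B_1$. Likewise $B_p^2/2$ has a nonzero component of weight $2pe$. Indeed, by Lemma~\ref{L:square}, its coefficient at $q_jq_{2pe-j}$ in the new generators is $1+D(j)+E(j)$ for $0<j<e$.

Write $R_x=sR_{x'}$ with $s=\pm1$, and put $\kappa_\mu=c_\mu(\alpha)-s\,c_\mu(\alpha')$. Expand both sides according to the joints that are cut. Reduction modulo $2$ shows that $\kappa_\mu$ is even for strict $\mu$. Reducing modulo $4$ and dividing by $2$ gives, in $\Omega/2\Omega$,
\[
\sum_{\mu\text{ strict}}\frac{\kappa_\mu}2B_\mu+\sum_p\Psi_p\frac{B_p^2}2+\sum_{k\text{ odd}}\Phi_k\eta_k=0 .
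\]
Here $\Psi_p=\sum_{\rho\text{ strict}}\kappa_{(p,p,\rho)}B_\rho$. The element $\Phi_k$ is the sum, over $\alpha$ and $\alpha'$, of the products of the $B$'s for the other parts, taken over all cuttings with a marked part $k$ that starts at an odd position. All these coefficients have weight $0$, and the maximal weights $2pe$ and $ke$ are distinct. Therefore $\Psi_p=0$ for all $p$, and $\Phi_k=0$ for $k\ge3$. In other words:
\begin{enumerate}
\item[(A)] For a tuple with a marked odd part $k\ge3$, the chain counts of $\alpha$ and $\alpha'$ in which that part starts at an odd position agree modulo $2$.
\end{enumerate}
If $N$ is odd, then $B_N$ and $B_1B_{N-1}$ do not occur in $\Phi_1B_1$. So $s=1$, and:
\begin{enumerate}
\item[(B)] $\kappa_{(1,N-1)}\equiv0\pmod4$ and $\kappa_{(1,1,N-2)}\equiv0\pmod2$.
\end{enumerate}
From now on we measure positions in units of $e$.

\emph{Step 2: $N$ is even.} Off the joints, $\tau=D+E$ is nonconstant. So $e$ came from a regular ending of Proposition~\ref{P:process}. We show by induction on the level that all positions of $\HH$ and all exceptional positions are even.

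As long as all shifts are even, each pair has $\theta=0$ and nonconstant $\tau$ off the joints. So its exceptional positions are those with $\theta=1$, and extraction takes the first form in Lemma~\ref{L:extract}. That proof shows that (A) passes to each child for generic tuples, since an even shift preserves parities. Each pair has even size $u\ge4$. Apply (A) to $(h,u-h)$ with $h$ odd, marking a part that is at least $3$. This gives $\theta(h)=0$, as required. So the final $d_i$ is an even multiple of $e$, which is absurd.

\emph{Step 3: $N$ is odd.} The only color off the joints is $c_0=(0,0)$. For odd $h,h'$ with $h+h'\le N-3$, apply (A) to $(h,h',N-h-h')$ with the last part marked. We get $\theta(h)\tau(h')+\theta(h')\tau(h)=0$, so the colors $c_0,c(h),c(h')$ are not distinct.

Let $h_0$ be the least odd position whose color is not $c_0$. A third color occurs at some positions $g$ and $N-g$ with $g$ even. By the previous paragraph, $g\le h_0+1$. If $g<h_0$, then $(g,h_0-g,N-h_0)$ is rainbow. If $g=h_0+1>2$, then $(1,h_0,N-g)$ is rainbow. Hence $h_0=1$ and $g=2$.

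Counting the three orderings of $(1,1,N-2)$ gives
\[
\kappa_{(1,1,N-2)}\equiv\theta(1)(1+\tau(1))+\theta(1)\tau(2)+\theta(2)\tau(1)=\theta(1)(1+\tau(1))+1 .
\]
By (B), $\theta(1)=1$ and $\tau(1)=0$. Then $\kappa_{(1,N-1)}=\pm2$, contradicting (B).
\end{proof}

\section{The classification}\label{S:proof}

\begin{theorem}\label{T:step}
If $x\sim x'$, then one of the three cases of Proposition~\ref{P:suff} holds, after replacing $x'$ by a member of $\orb(x')$.
\end{theorem}
\begin{proof}
If $\theta$ is a function of $\tau$, then $x'\in\orb(x)$. This is case (a) with $D$ a single cell. Otherwise, if there are only two colors, then $\tau$ is constant and $\theta$ is not, and we put $e=n$. If there are at least three colors, we may assume that Theorem~\ref{T:period} provides $e$. Put $N=n/e$.

\smallskip\noindent\emph{Part I: $\theta$ is a function of $\tau$ off $e\ZZ$.} Replace $x'$ within its orbit so that $x'=x$ off $e\ZZ$. This does not affect the extraction process. Let the blocks of $x$ be alternately $D$ and $E$.

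We claim that either $E\in\orb(D)$, or $\tau_D=\tau_E$ is constant. On block $0$ we have $\tau=\tau_D$ if $N$ is odd, and $\tau=D+E^\circ$ if $N$ is even. If $\tau$ is constant off $e\ZZ$, this gives the claim, using also block $1$ when $N$ is odd. Otherwise $D+E\in\langle1,\tau\rangle$ by Theorem~\ref{T:period}(3), and the claim follows again. So one of four cases applies.

\emph{Case 1: $E=D^t$.} Then $x=\gamma\bullet D$ and $x'=\gamma'\bullet D$. The $b_k$ with $k$ odd form a family, so they are algebraically independent by Lemma~\ref{L:indep}. By (S3), $\gamma\sim\gamma'$. This is (b).

\emph{Case 2: $E\in\{D,D+1\}$ and $E\ne D^t$.} Then $x=\gamma\op D$ and $x'=\gamma'\op D$. If $\op=\diamond$ and $e$ is odd, twisting reduces us to $\op=\circ$. By Lemma~\ref{L:square}, $b_2\ne0$. By \eqref{E:test} and Lemma~\ref{L:indep}, all the $b_k$ are algebraically independent. By (S1) and (S2), $\gamma\approx\gamma'$. This is (a).

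Cases 1 and 2 use only that $1<e<n$. They therefore finish the proof whenever $\theta$ and $\Delta_{e'}x$ are constant off $e'\ZZ$ for some divisor $1<e'<n$ of $n$. We call this a \emph{refinement}.

\emph{Case 3: $E=D^\circ$ and $\tau_D$ is nonconstant.} Reversal gives $b(1,1+k)=b_k$ for odd $k$. Thus \eqref{E:blocks} involves three families, with initial terms $b_1$, $b_2$ and $b(1,3)$. The last two contain $a_{2e-1}$, with coefficient $\pm2a_1$. Choose the sign $s$ so that $\eta=b_2-s\,b(1,3)$ does not contain this variable.

If $\eta=0$, then the palindrome $(D,0,D^\circ)$ is equivalent to $(D^\circ,i,D)$ for some $i$. Proposition~\ref{P:pal} gives $e'$ for which $\Delta_{e'}$ is the same constant on both words off $e'\ZZ$. This is a refinement.

If $\eta\neq0$, then $b_1,\eta,b_2$ are algebraically independent by \eqref{E:test}, and so are all terms of the three families. Hence $G(x)=\pm G(x')$ is a formal identity in those terms. We used only reversal to identify terms, so the identity also holds for $\widehat G$. Therefore $x\approx x'$, which is (a) with a single cell as the inner factor.

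\emph{Case 4: $\tau_D=\tau_E$ is constant and $D+E$ is nonconstant.} Proposition~\ref{P:alt} gives a refinement.

\smallskip\noindent\emph{Part II: off $e\ZZ$, the function $\tau$ is constant and $\theta$ is not.} If $\tau=0$ there, Proposition~\ref{P:pal} with $m=e$ gives a refinement. If $\tau=1$ there and $n$ is odd, we twist first and obtain the same conclusion.

So let $\tau=1$ off $e\ZZ$, with $n$ even. Since $\tau(n/2)=0$, the number $N$ is even. Both words are $2e$-periodic off $e\ZZ$, so $x=\gamma\bullet D$ and $x'=\gamma'\bullet D'$. By the last assertion of Theorem~\ref{T:period}, $\tau_\gamma$ vanishes at some position other than $N/2$.

On block $0$ we have $\Delta_ex=\tau_D+1$, and this lies in $\langle1,\theta\rangle$. If $\tau_D$ is nonconstant, then $\theta\in\langle1,\tau_D\rangle$, so $D'\in\orb(D)$. We obtain (b) as in Case 1.

Suppose that $\tau_D$ is constant. Let $b_k$ and $b_k'$, for odd $k$, be the polynomials attached to $D$ and $D'$. If $b_1$ and $b_1'$ were algebraically independent, then (S3) and Lemma~\ref{L:indep} would force $G(x)$ to be constant. So $b_1'=\pm b_1$. The sign is $+$ for odd $e$, and for even $e$ we make it $+$ by complementing $D'$ if necessary. Then $(b_k-b'_k)_{k=3,5,\dots}$ is a family.

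Suppose that $b_3\ne b_3'$. By \eqref{E:test} and Lemma~\ref{L:indep}, this family and the $b_k$ are jointly independent. By (S3), $G(\gamma')$ involves only $a_1$, and so $G(\gamma)=\pm a_1^N$. If $N'$ is the odd part of $N$, then $a_{N'}^{N/N'}$ occurs in $G(\gamma)$. Hence $N$ is a power of $2$, and $\gamma\sim T\bullet\cdots\bullet T$ with $T$ of size $2$. Equivalent words have the same $\tau$, so $\tau_\gamma=1$ except at $N/2$. This is a contradiction.

Therefore $b_3=b_3'$, and
\[
(D,0,D^t,0,D)\sim(D',0,D'^{\,t},0,D').
\]
If $\tau_D=0$, these words are palindromes. If $\tau_D=1$, then $e$ is odd, and their twists are palindromic off $e\ZZ$. In both cases Proposition~\ref{P:pal} gives $e'$. The three blocks contain both kinds of junction that occur in $x$, so this is a refinement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The operation $\bullet$ is associative, and every member of $\orb(A\bullet B)$ has the form $A'\bullet B'$ with $A'\in\orb(A)$ and $B'\in\orb(B)$ \cite[\S2.2]{BvW}. Sufficiency follows by applying Proposition~\ref{P:suff} repeatedly.

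For necessity we use Theorem~\ref{T:step} and induction on $n$. Case (a) has the required form with $j=l=0$. In case (b), factor $\gamma$ and $\gamma'$ by induction and append $D$ and $D'$. In case (c), factor $D$ and $D'$ by induction and prepend $T$ and $T'$. The required form is preserved when $x'$ is replaced by a member of its orbit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} M. Aguiar, N. Bergeron and F. Sottile, \emph{Combinatorial Hopf algebras and generalized Dehn--Sommerville relations}, Compos. Math. 142 (2006), 1--30.

\bibitem{BvW} F. Barekat and S. van Willigenburg, \emph{Composition of transpositions and equality of ribbon Schur $Q$-functions}, Electron. J. Combin. 16 (2009), R110. Numbering follows arXiv:0811.3801.

\bibitem{BTvW} L. J. Billera, H. Thomas and S. van Willigenburg, \emph{Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions}, Adv. Math. 204 (2006), 204--240.

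\bibitem{FW} N. J. Fine and H. S. Wilf, \emph{Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem{Gallai} T. Gallai, \emph{Transitiv orientierbare Graphen}, Acta Math. Acad. Sci. Hungar. 18 (1967), 25--66.

\bibitem{GH} A. Ghouila-Houri, \emph{Caract\'erisation des graphes non orient\'es dont on peut orienter les ar\^etes de mani\`ere \`a obtenir le graphe d'une relation d'ordre}, C. R. Acad. Sci. Paris 254 (1962), 1370--1371.

\bibitem{GS} M. Gillespie and K. Salois, \emph{Inequality of a class of near-ribbon skew Schur $Q$-functions}, arXiv:2107.14212.

\bibitem{Gol} M. C. Golumbic, \emph{Algorithmic graph theory and perfect graphs}, Academic Press, 1980.

\bibitem{GySi} A. Gy\'arf\'as and G. Simonyi, \emph{Edge colorings of complete graphs without tricolored triangles}, J. Graph Theory 46 (2004), 211--216.

\bibitem{HK} S. K. Hsiao and G. Karaali, \emph{Multigraded combinatorial Hopf algebras and refinements of odd and even subalgebras}, J. Algebraic Combin. 34 (2011), 451--506.

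\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{RSvW} V. Reiner, K. M. Shaw and S. van Willigenburg, \emph{Coincidences among skew Schur functions}, Adv. Math. 216 (2007), 118--152.

\end{thebibliography}

\end{document}
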